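\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\VV}{\mathbb V}
\newcommand{\WW}{\mathbb W}
\newcommand{\TT}{\mathbb T}
\newcommand{\bb}{{\bf b}}
\newcommand{\la}{\lambda}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\load}{\operatorname{\mathtt{load}}}
\newcommand{\pop}{\operatorname{\mathtt{pop}}}

\begin{document}

\title[Composition factors of Verma supermodules]
{Universality of the composition factors of Verma modules for general linear Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

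\begin{abstract}
By the Bernstein-Gelfand-Gelfand (BGG) theorem, the composition factors of Verma modules over a semisimple Lie algebra are described by the Bruhat ordering. We show that for $\gl(m|n)$ they can be arbitrarily complicated. For every finite simplicial complex $\Delta$ there are a simple module $L$, a weight $\la$ and commuting simple reflections $s_i$ such that $L$ occurs in $M(\prod_{i\in I}s_i\cdot\la)$ exactly when $I\in\Delta$. Deciding whether a simple module occurs in a Verma module is NP-hard for $\gl(m|n)$ and for the ortho-symplectic Lie superalgebras. Both results come from a positive counting formula for a family of Brundan-Kazhdan-Lusztig polynomials.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Two questions can be asked about a Verma module $M(\la)$: which simple modules $L(\mu)$ occur in it, and how often. For semisimple Lie algebras, the first was answered by Bernstein, Gelfand and Gelfand \cite{BGG}. For integral weights, $L(\mu)$ occurs if and only if $\mu$ lies below $\la$ in the Bruhat ordering. The second was answered a decade later by Kazhdan-Lusztig theory.

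For the Lie superalgebra $\gl(m|n)$, the second question was settled first. Brundan \cite{Br1} conjectured that the multiplicities are the values at $q=1$ of the coefficients of a canonical basis in a Fock space. These coefficients are the Brundan-Kazhdan-Lusztig (BKL) polynomials. Cheng, Lam and Wang \cite{CLW} proved the conjecture for all Borel subalgebras, and Brundan, Losev and Webster \cite{BLW} gave a second proof.

\subsection{The BGG problem}

This does not answer the first question, since the recursion defining the BKL polynomials does not reveal which of them vanish. Each Borel subalgebra of $\gl(m|n)$ has its own Bruhat ordering, and each ordering gives a necessary condition for occurrence; see \cite{CLW}, and \cite{CL} for an earlier parabolic statement. For finite-dimensional Kac modules, the composition factors have a complete and simple description \cite{Br1,Su,BS}. For Verma modules, closed formulas are known in special situations; see Hirota \cite{Hi} for recent ones. It is natural to hope for a super BGG theorem, for instance one obtained by imposing the Bruhat inequalities for all Borel subalgebras at once.

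\subsection{Main results}

We answer the BGG problem in the negative. Below, $M(\la)$ and $L(\mu)$ are taken with respect to the standard Borel subalgebra.

Let $\alpha_1,\ldots,\alpha_r$ be mutually orthogonal simple roots of $\gl(m)\subseteq\gl(m|n)$, and let $\la$ be an integral weight with $(\la|\alpha_i)=0$ for all $i$. For $I\subseteq[r]=\{1,\ldots,r\}$, put
\begin{equation}\label{eq:cube}
\la_I=\Big(\prod_{i\in I}s_{\alpha_i}\Big)\cdot\la=\la-\sum_{i\in I}\alpha_i .
\end{equation}
The modules $M(\la_I)$ form a Boolean lattice of submodules of $M(\la)$. Hence
\[
\Delta(\la,\mu)=\{I\subseteq[r]\mid [M(\la_I):L(\mu)]\neq0\}
\]
is closed under passing to subsets. When $n=0$, the BGG theorem forces $\Delta(\la,\mu)$ to be empty or a simplex. Any criterion made of Bruhat inequalities would force the same for $n>0$ (Proposition~\ref{prop:simplex}).

\begin{thm}\label{thm:A}
Let $\Delta$ be any nonempty family of subsets of $[r]$ closed under passing to subsets. Then $\Delta=\Delta(\la,\mu)$ for suitable $m,n,\alpha_1,\ldots,\alpha_r$ and integral weights $\la,\mu$.
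\end{thm}

The construction is efficient, and this rules out criteria of other shapes too.

\begin{thm}\label{thm:B}
The following problem is NP-hard under polynomial-time many-one reductions: given $m,n$ and integral weights $\la,\mu$ of $\gl(m|n)$, written in unary, decide whether $[M(\la):L(\mu)]\ne0$.
\end{thm}

Thus, unless $\mathrm P=\mathrm{NP}$, no description of the composition factors can be checked in polynomial time. For $\gl(m)$, the BGG theorem is such a description. The same hardness holds for the ortho-symplectic series (Corollary~\ref{cor:osp}).

These results rest on the character formula of \cite{CLW} and do not supersede it. We obtain a positive rule only for a family of BKL polynomials, and we do not know whether the problem in Theorem~\ref{thm:B} lies in NP. Our construction uses blocks of unbounded atypicality, so the case of bounded atypicality remains open.

\subsection{Strategy of proof}

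We encode a combinatorial problem by a vector of the form
\[
\cdots F_{c}\big(u'\otimes F_{c'}F_{c''}(u\otimes\cdots)\big)
\]
in a tensor product of natural modules $\VV$ and their duals $\WW$. A coefficient of this vector counts the ways to distribute a sequence of integers among prescribed increasing strings, coming from $\VV$, and decreasing strings, coming from $\WW$.

In general, such a vector involves many canonical basis elements, which we cannot identify. We therefore insert large blocks of inert tensor factors, called shields. Under two local conditions, the shielded vector is a single canonical basis element modulo terms that do not affect the coefficient in question. This gives the counting formula (Theorem~\ref{thm:count}). We then show that the two conditions still leave room to simulate arbitrary Boolean circuits.

Recognizing a canonical basis element by the positivity of degrees in a monomial is an idea of Deodhar \cite{De} and Lusztig \cite{Lu}; see also \cite{BW,AS}. Our degree formula is a count of crossings, as in the grading of Webster's tensor product algebras \cite{We}. We were guided by the hardness of covering a sequence by monotone subsequences \cite{Wa}, and our crossing of wires is in the spirit of \cite{Li}. Theorem~\ref{thm:A} may be compared with Polo's construction of arbitrary Kazhdan-Lusztig polynomials \cite{Po}. Theorem~\ref{thm:B} may be compared with the hardness of positivity for Kronecker and plethysm coefficients \cite{IMW,FI}.

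\subsection{Organization}

Part~1 is combinatorial. Section~\ref{sec:Fock} recalls the BKL polynomials, Section~\ref{sec:count} proves the counting formula, and Section~\ref{sec:circuits} simulates circuits. Part~2 consists of Section~\ref{sec:Verma}, where the main theorems are proved. References to \cite{CLW} follow the numbering of its arXiv version.

\part{Combinatorics}

\section{Fock spaces and canonical bases}\label{sec:Fock}

This section collects the facts from \cite[Sections 2 and 3]{CLW} that we use.

\subsection{Fock spaces}

Fix a large integer $k$. Let $\VV$ and $\WW$ be the natural module of $U_q(\gl_{2k+1})$ and its dual, with bases $v_a$ and $w_a$ for $-k\le a\le k$. Their weights are $\wt v_a=\varepsilon_a$ and $\wt w_a=-\varepsilon_a$, where the $\varepsilon_a$ are orthonormal. Put $\beta_c=\varepsilon_c-\varepsilon_{c+1}$. The nonzero actions of the Chevalley generators on basis vectors are
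\[
F_cv_c=v_{c+1},\quad F_cw_{c+1}=w_c,\quad E_cv_{c+1}=v_c,\quad E_cw_c=w_{c+1}.
\]
On a tensor product of weight vectors,
\begin{equation}\label{eq:coprod}
F_c(u\otimes u')=F_cu\otimes u'+q^{(\beta_c|\wt u)}\,u\otimes F_cu'.
\end{equation}

A sequence $\bb$ of $m$ zeros and $n$ ones determines the Fock space $\TT^\bb$, the tensor product with a factor $\VV$ for each $0$ and a factor $\WW$ for each $1$. Its monomial basis vectors $M_z$ are indexed by tuples $z$ with entries in $[-k,k]$.

Let $\wt^j(z)$ be the total weight of the factors of $M_z$ in positions $j,\ldots,m+n$. The \emph{Bruhat ordering} is defined as follows: $z'\preceq_\bb z$ if $\wt^1(z')=\wt^1(z)$ and each $\wt^j(z)-\wt^j(z')$ is a non-negative combination of the $\beta_c$.

\subsection{BKL polynomials}

The space $\TT^\bb$ has an anti-linear involution $\psi$ which commutes with the $F_c$ and satisfies
\begin{equation}\label{eq:tri}
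\psi(M_z)\in M_z+\sum_{z'\prec_\bb z}\Z[q,q^{-1}]M_{z'}.
\end{equation}
It fixes the basis vectors of $\VV$ and $\WW$. If $u$ is such a basis vector, then
\begin{equation}\label{eq:theta}
\psi(u\otimes Y)=\Theta\big(u\otimes\psi(Y)\big),\qquad
\Theta=1\otimes1+\sum_{\nu>0}\Theta_\nu,\quad \Theta_\nu\in U^+_\nu\otimes U^-_{-\nu}.
\end{equation}
The \emph{canonical basis} consists of the unique $\psi$-invariant vectors
\[
T_f=M_f+\sum_{g\prec_\bb f}t^\bb_{gf}(q)M_g,\qquad t^\bb_{gf}(q)\in q\Z[q].
\]
We put $t^\bb_{ff}=1$, and $t^\bb_{gf}=0$ if $g\npreceq_\bb f$. These polynomials do not depend on $k$, and they are the BKL polynomials of \cite{CLW}; see the proof of \cite[Theorem 3.12]{CLW}.

\section{A counting formula for BKL polynomials}\label{sec:count}

Here we define admissible programs. To each of them we attach a BKL polynomial, and we prove that it counts the runs of the program.

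\subsection{Programs}

We call integers \emph{letters}. A \emph{particle} consists of a direction $\epsilon\in\{+1,-1\}$, a first letter $a$ and a length $\ell\ge0$. Its \emph{string} is
\[
(a,\ a+\epsilon,\ \ldots,\ a+(\ell-1)\epsilon),
\]
which is empty if $\ell=0$. Its \emph{guard} is the letter $a-\epsilon$.

A \emph{program} is a finite sequence of instructions of two kinds: $\load$ a given particle, or $\pop(c)$ for a letter $c$. We number the particles $1,2,\ldots$ in the order in which they are loaded. A \emph{run} assigns every pop to a previously loaded particle, in such a way that the letters popped by each particle, read in order, spell its string.

A \emph{moment} is a place before, between or after the instructions. The \emph{height} of $c$ at a moment is the number of occurrences of $c$ in the strings loaded so far, minus the number of instructions $\pop(c)$ so far. A letter of height $0$ is \emph{vacant}. A moment is \emph{$c$-safe} if $c-1$ or $c+1$ is vacant. Two successive pops of $c$ with no $c$-safe moment between them are called \emph{twins}. None of these notions depends on a run.

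\begin{definition}
A program is \emph{admissible} if it contains a pop, all letters are vacant at its end, and the following conditions hold.
\begin{itemize}
\item[(A1)] The guard of each particle is vacant just before that particle is loaded.
\item[(A2)] No pop has two different twins. Between twin pops of $c$ there are both a $\pop(c-1)$ and a $\pop(c+1)$.
\end{itemize}
\end{definition}

Let an admissible program have $\kappa$ pops. For any two successive pops of a letter $c$ which are not twins, choose a $c$-safe moment between them. At that moment, load $\kappa^2$ particles of length $0$ and first letter $c$, directed so that their guard is vacant. We call this block of particles a \emph{$c$-shield}.

Inserting the shields changes neither heights nor runs, and it preserves admissibility. By (A2), the resulting \emph{shielded program} has the following property:
\begin{equation}\label{eq:shield}
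\text{any two pops of $c$ are twins or have a $c$-shield between them.}
\end{equation}
For the rest of this section we fix a shielded program with $N$ particles.

\subsection{The vector of a program}

Attach to particle $i$, with first letter $a$, the vector $u_i=v_a$ if its direction is $+1$, and $u_i=w_{a+1}$ if its direction is $-1$. Then
\begin{equation}\label{eq:pairing}
(\beta_c|\wt u_i)=
\begin{cases}
1,&\text{if $c$ is the first letter of particle $i$},\\
-1,&\text{if $c$ is its guard},\\
0,&\text{otherwise}.
\end{cases}
\end{equation}
Moreover, $E_cu_i=0$ unless $c$ is the guard.

Start from $1\in\Q(q)$ and read the program. The loading of particle $i$ replaces the current vector $Y$ by $u_i\otimes Y$, and $\pop(c)$ replaces $Y$ by $F_cY$. Let $X\in\TT^\bb$ be the final vector. The tensor factors correspond, from left to right, to the particles $N,\ldots,1$. We take $k$ large enough that the ends of $[-k,k]$ play no role.

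An \emph{execution} $S$ is defined like a run, but ignoring the lengths: the letters popped by a particle must spell some initial segment of $a,a+\epsilon,a+2\epsilon,\ldots$. Applying the corresponding $F_c$ to each $u_i$ produces a monomial $M_{z(S)}$. We call $z(S)$ the \emph{endpoint} of $S$. By \eqref{eq:coprod},
\begin{equation}\label{eq:X}
X=\sum_S q^{\deg S}M_{z(S)}
\end{equation}
for integers $\deg S$, which we compute below.

Two tuples are attached to the program.
\begin{itemize}
\item The tuple $g$ is obtained by applying to each $u_i$ the generators $F_c$ along the string of particle $i$. The runs are exactly the executions with endpoint $g$.
\item The \emph{greedy execution} gives each pop to the most recently loaded particle able to take it. If this execution exists, let $f$ be its endpoint. Otherwise define $f$ by $M_f=u_N\otimes\cdots\otimes u_1$.
\end{itemize}
Note that $\bb$ and $f$ do not depend on the lengths of the particles.

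\begin{thm}\label{thm:count}
For a shielded admissible program we have
\[
t^\bb_{gf}(q)=\sum_{\text{\rm runs }S}q^{\deg S}.
\]
In particular, $t^\bb_{gf}(1)$ is the number of runs.
\end{thm}

\subsection{Bar invariance}

Let $M_z$ be a monomial in the factors of particles $1,\ldots,j$. For $i\le j$, define integers $D_i(z,c)$ by
\[
\wt(u_i\otimes\cdots\otimes u_1)-\wt(\text{the last $i$ factors of }M_z)=\sum_cD_i(z,c)\beta_c.
\]
For the endpoint of an execution, $D_i(z,c)$ counts the pops of $c$ taken by particles $1,\ldots,i$. Similarly, $D_i(g,c)$ counts the occurrences of $c$ in the first $i$ strings.

Call $z$ \emph{good} if $D_i(z,c)\le D_i(g,c)$ for all $i\le j$ and all $c$. Call an execution good if its endpoint is good. Let $Z_j$ be the span of the $M_z$ with $z$ not good.

The numbers $D_i(z,c)$ weakly increase when $z$ goes down in the Bruhat ordering, and also when some $F_{c'}$ is applied. Hence $Z_j$ is stable under $\psi$ and under $U^-$. Clearly $u\otimes Z_j\subseteq Z_{j+1}$ for every vector $u$ of the next factor.

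\begin{lem}\label{lem:bar}
We have $\psi(X)\equiv X\pmod{Z_N}$.
\end{lem}

\begin{proof}
We prove the corresponding statement for the current vector $Y$ after each instruction. It is preserved by a pop, because $F_c$ commutes with $\psi$.

Suppose that particle $j+1$, with guard $c$, is being loaded. By \eqref{eq:theta} and induction,
\[
\psi(u_{j+1}\otimes Y)\equiv u_{j+1}\otimes Y+\sum_{\nu>0}\Theta_\nu(u_{j+1}\otimes Y)\pmod{Z_{j+1}}.
\]
If $\nu>0$ and $U^+_\nu u_{j+1}\ne0$, then $\nu$ involves $\beta_c$. Since $c$ is vacant, every monomial $M_z$ of $Y$ has $D_j(z,c)=D_j(g,c)$. Therefore $U^-_{-\nu}Y\subseteq Z_j$, and all terms with $\nu>0$ lie in $Z_{j+1}$.
\end{proof}

\subsection{Degrees}

Fix an execution $S$. For a pop $\sigma$, write $c(\sigma)$ for its letter and $p(\sigma)$ for the particle that takes it. An \emph{inversion} is a pair of pops $(\sigma,\tau)$ such that $\sigma$ is earlier than $\tau$ and $p(\sigma)>p(\tau)$. We use three counts:
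\begin{itemize}
\item $I_0$ is the number of inversions with $c(\sigma)=c(\tau)$;
\item $I_1$ is the number of inversions with $|c(\sigma)-c(\tau)|=1$;
\item $A$ is the number of pairs $(i,\tau)$, where $\tau$ is a pop and $i>p(\tau)$ is a particle loaded before $\tau$ whose first letter is $c(\tau)$.
\end{itemize}

\begin{lem}\label{lem:deg}
If $S$ is good, then $\deg S=A+I_1-2I_0$.
\end{lem}

\begin{proof}
By \eqref{eq:coprod}, a pop $\tau$ contributes the pairing of $\beta_{c(\tau)}$ with the current total weight of the loaded particles $i>p(\tau)$. This weight is the sum of their $\wt u_i$, minus the roots $\beta_{c(\sigma)}$ for all inversions $(\sigma,\tau)$.

By \eqref{eq:pairing}, it remains to check that $c=c(\tau)$ is not the guard of such a particle $i$. Suppose it is. By (A1), exactly $D_{i-1}(g,c)$ pops of $c$ precede the loading of $i$. All of them are taken by particles $1,\ldots,i-1$, and so is the later pop $\tau$. Then $D_{i-1}(z(S),c)>D_{i-1}(g,c)$, so $S$ is not good.
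\end{proof}

\begin{lem}\label{lem:pos}
If $S$ is good, then $\deg S\ge0$. If moreover $\deg S=0$, then $S$ is the greedy execution.
\end{lem}

\begin{proof}
By \eqref{eq:shield}, there are three cases.

(i) Some inversion $(\sigma,\tau)$ with $c(\sigma)=c(\tau)=c$ has a $c$-shield between its two pops. Every particle $i$ of the shield satisfies $i>p(\sigma)>p(\tau)$. Hence $A\ge\kappa^2>2I_0$, and $\deg S>0$.

(ii) We have $I_0\ge1$, and all inversions counted by $I_0$ are pairs of twins. By (A2), these pairs are disjoint. We exhibit $2I_0+1$ distinct objects counted by $A+I_1$, which gives $\deg S>0$.

Let $(\sigma,\tau)$ be one of these inverted pairs, with letter $c$. We attach two objects to it.
\begin{itemize}
\item Its \emph{entry object}. If $\sigma$ is the first pop taken by $p(\sigma)$, this is the pair $(p(\sigma),\tau)$, which is counted by $A$. Otherwise it is the inversion $(\sigma^-,\tau)$, counted by $I_1$, where $\sigma^-$ is the previous pop taken by $p(\sigma)$.
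\item Its \emph{right object}. Let $\omega$ be the first $\pop(c+1)$ after $\sigma$. By (A2), it precedes $\tau$. Since $p(\sigma)>p(\tau)$, at least one of $(\sigma,\omega)$ and $(\omega,\tau)$ is an inversion, and we choose one.
\end{itemize}
For a single inverted pair whose letter $c$ is smallest, we also choose a \emph{left object}. It is defined like the right object, using $c-1$ in place of $c+1$.

An entry object determines $\tau$, so the entry objects are distinct. The pop of smaller letter in a right object belongs to the pair of twins that produced it, so the right objects are distinct. The left object differs from all of them by the minimality of its letter.

Finally, compare an entry inversion $(\sigma^-,\tau)$ with a left or right object produced by a pair $(\sigma',\tau')$ and a pop $\omega$. If $(\sigma^-,\tau)=(\omega,\tau')$, then $\tau'=\tau$ and so $\sigma'=\sigma$. This is impossible, since $\sigma^-$ precedes $\sigma$ while $\omega$ follows it. If $(\sigma^-,\tau)=(\sigma',\omega)$, then $\tau$ is the first pop of its letter after $\sigma^-$. This is impossible too, since $\sigma$ lies between them. So all $2I_0+1$ objects are distinct.

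(iii) We have $I_0=0$. Then $\deg S=A+I_1\ge0$. If $S$ is not greedy, then at some pop $\tau$ a loaded particle $i>p(\tau)$ is able to take $\tau$. If $i$ has taken no pop yet, then $(i,\tau)$ is counted by $A$. Otherwise its latest pop, together with $\tau$, forms an inversion counted by $I_1$. In both cases $\deg S>0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:count}}

We work in $\TT^\bb/Z_N$, which has a basis of good monomials and inherits $\psi$. A $\psi$-invariant vector of this quotient with all coefficients in $q\Z[q]$ is zero. Indeed, by \eqref{eq:tri} the coefficient of a maximal monomial in its support would be invariant under $q\mapsto q^{-1}$.

Suppose first that some good execution has degree $0$. By Lemma~\ref{lem:pos} it is the greedy one, and all other good executions have positive degree. By \eqref{eq:X} and Lemma~\ref{lem:bar}, the vector $X-T_f$ is $\psi$-invariant in the quotient and has coefficients in $q\Z[q]$. Hence $X\equiv T_f\pmod{Z_N}$. Since $g$ is good, we obtain the formula by comparing the coefficients of $M_g$.

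Now suppose that no good execution has degree $0$. The same argument gives $X\equiv0\pmod{Z_N}$. There is no cancellation in \eqref{eq:X}, so there are no good executions, and in particular no runs. If the greedy execution exists, then $f$ is not good, whence $g\npreceq_\bb f$. If it does not exist, then $M_f$ and $M_g$ have different weights. In both cases $t^\bb_{gf}=0$. \qed

\section{Simulation of Boolean circuits}\label{sec:circuits}

We now show that admissible programs can express the satisfiability of any circuit. A bit is stored on two consecutive letters, and it records whether they belong to the same string.

\subsection{Registers}

We denote a particle by its string. A one-letter string of direction $\pm1$ is written $(a)_\pm$. A list after $\load$ or $\pop$ stands for successive instructions.

During a partial run we keep track of the \emph{remaining strings}. Loading adds a string, and $\pop(c)$ deletes the first letter of a remaining string that begins with $c$. A \emph{register} is a pair of letters $\{c,c+1\}$, both of height $1$, whose remaining strings are as in the following table.
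\[
\begin{array}{l|c|c}
&\text{value }0&\text{value }1\\ \hline
\text{right register}&(c),\ (c+1)&(c,c+1)\\
\text{left register}&(c),\ (c+1)&(c+1,c)
\end{array}
\]
The positions and types of our registers will be fixed by the program. Only their values depend on the partial run.

We use five pieces of program, called \emph{gadgets}, together with their translates and their mirror images under $c\mapsto-c$. Each gadget has the following two properties.
\begin{itemize}
\item[(G1)] If the stated letters are vacant at its start, then (A1) and (A2) hold within the gadget.
\item[(G2)] Its final moment is $c$-safe for every letter $c$ that it pops.
\end{itemize}
By (G2), pops in different gadgets are never twins. So a concatenation of gadgets satisfies (A1) and (A2). In each case below, (A1) and (G2) can be read off from the heights, and we only comment on (A2).

The first two gadgets are trivial. If $0,1,2$ are vacant, then $\load(1,2)$ \emph{creates} a right register of value $1$. The instructions $\pop 1,2$ \emph{delete} a right register on $\{1,2\}$, whatever its value.

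\begin{lem}[Turn]\label{lem:turn}
Let $d\ge2$. Suppose that $\{1,2\}$ is a left register and that $0,3,4,\ldots,d+1$ are vacant. The gadget
\begin{gather*}
\load(3)_-,\ldots,(d)_-,(1,2,\ldots,d+1);\\
\pop 1,2,1;\qquad\pop 3,\ldots,d;\qquad\pop 2,\ldots,d-1
\end{gather*}
replaces it by a right register on $\{d,d+1\}$. The value can be kept, and it cannot fall from $1$ to $0$.
\end{lem}

\begin{proof}
At the end, only the letters $d$ and $d+1$ remain. The letter $d+1$ belongs to the long string, so the result is a right register.

Suppose the input is $(2,1)$. Only the long string can take the first pop of $1$. The second pop of $1$ must go to the input, which therefore takes the first pop of $2$. So the long string takes none of the pops $3,\ldots,d$. The one-letter strings take those, and the long string takes the last group of pops. It ends as $(d,d+1)$.

If the input is $(1),(2)$, let the long string take the first pop of each of $1,\ldots,d$, and give the other pops to one-letter strings. The output has value $0$.

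There are no twins, because $c-1$ is vacant just before the second pop of any letter $c$.
\end{proof}

\begin{lem}[Veto]\label{lem:veto}
Suppose that $\{1,2\}$ and $\{3,4\}$ are right registers and that $5$ is vacant. The gadget
\[
\load(4,3,2);\qquad\pop 4,3,4,2,3
\]
can be completed if and only if the two values are not both $1$. It deletes the second register and leaves the value of the first unchanged.
\end{lem}

\begin{proof}
Suppose the second register is $(3,4)$. The first pop of $4$ goes to the new string. The second must go to the register, which therefore takes the first pop of $3$. The new string is left as $(3,2)$. So the pop of $2$ is possible exactly when the first register is $(1),(2)$, and then the new string takes the last pop.

If the second register is $(3),(4)$, the new string can take $4,3,2$, and the register takes the other two pops.

The string containing $1$ is never touched, so the first value is unchanged. There are no twins, since $5$ is vacant throughout and $4$ is vacant after its second pop.
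\end{proof}

\begin{lem}[Split]\label{lem:split}
Suppose that $\{3,4\}$ is a right register of value $x$ and that $0,1,2,5,6$ are vacant. The gadget
\begin{align*}
&\load(2)_+,(4,3,2,1);&&\pop 4,3,4;\\
&\load(4)_-,(5)_-,(1)_+,(1,2,3,4,5,6);&&\pop 1,2,1,3,2,4,5,3,4
\end{align*}
replaces it by a left register on $\{1,2\}$ and a right register on $\{5,6\}$. Let $(a,b)$ be their values. If $x=1$, then $(a,b)\neq(0,0)$, and both $(1,0)$ and $(0,1)$ are attainable. If $x=0$, then $(0,0)$ is attainable.
\end{lem}

\begin{proof}
Let $W$ be the particle with string $(4,3,2,1)$, and $V$ the particle with string $(1,\ldots,6)$. At the end, $1,2,5,6$ have height $1$ and $3,4$ are vacant. So $V$ has lost the letters $1,\ldots,4$, and the outputs are registers of the stated types.

If $x=1$, the first line leaves $W$ as $(3,2,1)$, by the argument in Lemma~\ref{lem:veto}. If $x=0$, it can leave $W$ as $(2,1)$, together with a string $(3)$. From now on we consider only the pops in the second line.

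Suppose that $x=1$ and $b=0$. Then $V$ takes the pop of $5$, and hence the first pop of $4$ and the first pop of $3$. So $W$ takes the second pop of $3$. No pop of $2$ follows, and thus $a=1$.

The three stated outcomes are attained as follows, where a dot stands for a one-letter string.
\[
\begin{array}{c|ccccccccc|c}
x&1&2&1&3&2&4&5&3&4&(a,b)\\ \hline
1&V&V&\cdot&V&\cdot&V&V&W&\cdot&(1,0)\\
1&V&V&\cdot&W&W&\cdot&\cdot&V&V&(0,1)\\
0&V&V&\cdot&V&W&V&V&\cdot&\cdot&(0,0)
\end{array}
\]

It remains to check (A2). The letter $0$ is vacant throughout. The letter $5$ is vacant throughout the first line, and $4$ is vacant at the end of that line. The letter $3$ is vacant before the last pop. Hence the only twins are the two pops of $2$ and the two pops of $3$ in the second line. Pops of $1$ and $3$ lie between the former, and pops of $2$ and $4$ lie between the latter.
\end{proof}

\subsection{Operations on a row of registers}\label{sec:row}

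Consider a row of registers in which neighbors are separated by at least two vacant letters.

A left register can be moved to the right by one turn, after which it is a right register. A right register can be moved to the right by a mirrored turn with $d=2$, followed by a turn. Treating the registers from right to left, we can make all of them right registers and make all gaps at least $10$ letters long. After that, any of them can be made a left register by one more mirrored turn. By Lemma~\ref{lem:turn}, these moves can keep all values, and they never lower a value.

There is now room to create, delete or split a register anywhere in the row. To apply a veto to two neighbors, we move the left one until it touches the right one. This is allowed, because Lemma~\ref{lem:turn} imposes no condition on the letter $d+2$. Using mirror images, we can instead arrange that the veto deletes the left neighbor.

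Each of these four operations again leaves gaps of at least two letters. It enlarges the span of the row by at most a constant times the number of registers. Hence a sequence of operations is carried out by a program of polynomial length, whose letters have polynomial size.

Let $\phi$ be a monotone Boolean map. We say that a sequence of operations \emph{computes} $\phi$ if, for every input $x$, the output $\phi(x)$ is attainable and every attainable output is componentwise at least $\phi(x)$. By monotonicity, this property is preserved under composition.

A \emph{fork} is the creation of a register followed by its split. It can produce $(1,0)$ and $(0,1)$, and it never produces $(0,0)$.

\begin{lem}\label{lem:gates}
The maps $x\mapsto(x,x)$, $(x,y)\mapsto x\vee y$, $(x,y)\mapsto x\wedge y$ and $(x,y)\mapsto(y,x)$ can be computed on adjacent registers.
\end{lem}

\begin{proof}
\emph{Copy.} Put a fork $(a,b)$ to the right of $x$. Apply a veto to $x$ and $a$, deleting $a$. If $x=1$, then $a=0$ and so $b=1$. The output $(x,x)$ is attained by choosing $(a,b)=(1-x,x)$.

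\emph{Disjunction.} Put a fork $(a,b)$ to the right of $y$. Veto $y$ against $a$, and then $x$ against $a$, deleting $y$ and $x$. Then delete $a$. If $x\vee y=1$, then $a=0$ and $b=1$. The output $x\vee y$ is attained by choosing $b=x\vee y$ and $a=1-b$.

\emph{Conjunction.} Create a register between $x$ and $y$, and split twice to obtain $(a,b,c)$. These values are not all $0$, and each triple with a single $1$ is attainable. Veto $x$ against $a$, veto $c$ against $y$, and delete what remains of these four registers. If $x=y=1$, then $b=1$, and this is attainable. Otherwise we can put the single $1$ next to an input of value $0$, which gives $b=0$.

\emph{Exchange.} Using copies and a disjunction, pass from $(x,y)$ to $(x,x\vee y,y)$. Split the middle register twice to obtain $(x,a,b,c,y)$. Veto $x$ against $a$ and $c$ against $y$, deleting $x$ and $y$. Then compute $(a\vee b,\ b\vee c)$.

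If $x=1$, then $a=0$, so $b\vee c=1$. If $y=1$, then $c=0$, so $a\vee b=1$. For $(x,y)=(0,0),(0,1),(1,1),(1,0)$, the output $(y,x)$ is attained by choosing $(a,b,c)=(0,0,0),(1,0,0),(0,1,0),(0,0,1)$, respectively.
\end{proof}

\subsection{Circuits}

A \emph{monotone circuit} is a Boolean circuit with gates $\vee$ and $\wedge$ and with one output. Let $h(x;y;y')$ be such a circuit, where $x\in\{0,1\}^r$ and $y,y'\in\{0,1\}^s$. We write $\neg y$ for the componentwise negation of $y$. Call $x$ \emph{feasible} if $h(x;y;\neg y)=0$ for some $y$.

\begin{prop}\label{prop:circuit}
From $h$ one can construct, in polynomial time, a sequence $\bb$ and tuples $f$ and $g_0$ with entries of polynomial size, having the following properties.
\begin{enumerate}
\item There are $r$ disjoint pairs of adjacent positions at which $\bb$ has entries $(0,0)$. In the $i$th pair, $g_0$ has entries $(c_i+1,c_i+2)$ for some integer $c_i$.
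\item For $x\in\{0,1\}^r$, let $g_x$ be obtained from $g_0$ by exchanging the entries in the $i$th pair whenever $x_i=1$. Then $t^\bb_{g_xf}(1)\neq0$ if and only if $x$ is feasible.
\end{enumerate}
\end{prop}

\begin{proof}
We define a program $P_x$. Put $c_i=10i$. For $i=1,\ldots,r$, load two particles of direction $+1$:
\begin{itemize}
\item first, one with first letter $c_i+1$ and length $1-x_i$;
\item then, one with first letter $c_i$ and length $1+x_i$.
\end{itemize}
This satisfies (A1) and produces a right register of value $x_i$ on $\{c_i,c_i+1\}$.

Next add $s$ forks $(y_j,y_j')$. Compute $h$ by Lemma~\ref{lem:gates}, deleting all other registers. Finally, create a register next to the output, apply a veto to these two, and delete the survivor. This last step can be completed exactly when the output is $0$.

The program $P_x$ is admissible. The forks can produce any pair $(y,\neg y)$, and whatever they produce is at least such a pair. Since $h$ is monotone, $P_x$ has a run if and only if $x$ is feasible.

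After the first $2r$ instructions, neither the instructions nor the heights depend on $x$. So we may insert the same shields into all the $P_x$. The shielded programs then differ only in the lengths of their first $2r$ particles, and hence they have the same $\bb$ and $f$. In the tuple $g$ attached to $P_x$, the $i$th pair of particles gives the adjacent entries $(c_i+1+x_i,\ c_i+2-x_i)$. All other entries are independent of $x$. Now apply Theorem~\ref{thm:count}.

The size bounds follow from \S\ref{sec:row}, since shielding a program with $\kappa$ pops adds at most $\kappa^3$ particles.
\end{proof}

\part{Representation Theory}

\section{Composition factors of Verma modules}\label{sec:Verma}

It remains to translate Proposition~\ref{prop:circuit} into a statement about modules. We then derive the theorems of the Introduction and their consequences.

\subsection{Multiplicities and odd reflections}

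We follow \cite[Section 6]{CLW}. A sequence $\bb$ of $m$ zeros and $n$ ones determines a Borel subalgebra of $\gl(m|n)$, with simple roots $\epsilon^\bb_i-\epsilon^\bb_{i+1}$ and Weyl vector $\rho_\bb$. Its Verma and simple modules are denoted by $M_\bb(\la)$ and $L_\bb(\la)$. The standard Borel subalgebra corresponds to $(0^m,1^n)$. An integral weight $\la$ is recorded by its \emph{label}, the tuple with entries
\[
f^\bb_\la(i)=(\la+\rho_\bb|\epsilon^\bb_i).
\]

By \cite[Theorem 8.11]{CLW}, the tilting modules satisfy $(T_\bb(\la):M_\bb(\mu))=t^\bb_{f^\bb_\mu f^\bb_\la}(1)$. By \cite[Theorem 6.4]{Br2}, in the form used in the proof of \cite[Theorem 6.10]{CLW}, this multiplicity equals $[M_\bb(-\mu-2\rho_\bb):L_\bb(-\la-2\rho_\bb)]$. The map $\la\mapsto-\la-2\rho_\bb$ negates labels. Therefore
\begin{equation}\label{eq:mult}
[M_\bb(\la):L_\bb(\mu)]=t^\bb_{gf}(1),\qquad\text{where }g=-f^\bb_\la,\ f=-f^\bb_\mu.
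\end{equation}

Let $\bb'$ be obtained from $\bb$ by the reflection in an odd simple root $\gamma$. Then $\rho_{\bb'}=\rho_\bb+\gamma$. By \cite[Lemmas 6.1 and 6.2]{CLW},
\begin{equation}\label{eq:odd}
\operatorname{ch}M_\bb(\la)=\operatorname{ch}M_{\bb'}(\la-\gamma),\qquad
L_\bb(\mu)=
\begin{cases}
L_{\bb'}(\mu),&\text{if }(\mu|\gamma)=0,\\
L_{\bb'}(\mu-\gamma),&\text{if }(\mu|\gamma)\ne0.
\end{cases}
\end{equation}
In particular, the sum of the highest weight and the Weyl vector is the same for Verma modules with the same character.

\subsection{The proofs}

\begin{thm}\label{thm:main}
Let $h(x;y;y')$ be a monotone circuit, with $x\in\{0,1\}^r$. In polynomial time, one can construct the following data, written in unary:
\begin{itemize}
\item integers $m,n$ and integral weights $\la,\mu$ of $\gl(m|n)$;
\item mutually orthogonal simple roots $\alpha_1,\ldots,\alpha_r$ of $\gl(m)$ with $(\la|\alpha_i)=0$.
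\end{itemize}
For all $x\in\{0,1\}^r$, they satisfy
\[
\Big[M\Big(\la-\sum_ix_i\alpha_i\Big):L(\mu)\Big]\neq0
\quad\Longleftrightarrow\quad x\text{ is feasible}.
\]
\end{thm}

\begin{proof}
Take $\bb$, $f$ and $g_x$ from Proposition~\ref{prop:circuit}. Let $\la'$ and $\mu'$ be the weights with $\bb$-labels $-g_0$ and $-f$. Let $\alpha_i$ be the root attached to the $i$th pair of positions. These are mutually orthogonal simple roots of $\gl(m)$.

The entries of $-g_0$ in the $i$th pair are $(-c_i-1,-c_i-2)$. Hence $(\la'+\rho_\bb|\alpha_i)=1$, and $-g_x$ is the label of $\la'-\sum_ix_i\alpha_i$. By \eqref{eq:mult}, the asserted equivalence holds for $\la',\mu'$ and the Borel subalgebra of $\bb$.

Pass to the standard Borel subalgebra by at most $mn$ odd reflections, using \eqref{eq:odd}. This replaces $\mu'$ by a weight $\mu$ which is computable in polynomial time. It translates all the weights $\la'-\sum_ix_i\alpha_i$ by the same amount, and we let $\la$ be the translate of $\la'$. For the standard Weyl vector $\rho$ we have $\la+\rho=\la'+\rho_\bb$ and $(\rho|\alpha_i)=1$. Hence $(\la|\alpha_i)=0$.
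\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Apply Theorem~\ref{thm:main} with $s=1$ and
\[
h=(y_1\wedge y_1')\vee\bigvee_{I\notin\Delta}\ \bigwedge_{i\in I}x_i .
\]
A vector $x$ is feasible exactly when its support contains no $I\notin\Delta$, that is, exactly when its support lies in $\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\Phi$ be a formula in conjunctive normal form in the variables $y_1,\ldots,y_s$. Form its negation by De Morgan's laws, and write $y_j'$ for $\neg y_j$. This gives a monotone circuit $h(y;y')$ such that $h(y;\neg y)=0$ exactly when $y$ satisfies $\Phi$. Theorem~\ref{thm:main} with $r=0$ produces $\la$ and $\mu$ such that $[M(\la):L(\mu)]\ne0$ if and only if $\Phi$ is satisfiable.
\end{proof}

\subsection{Consequences}

We first justify the comparison with the BGG theorem made in the Introduction. By a \emph{simplex} we mean the family of all subsets of some subset of $[r]$.

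\begin{prop}\label{prop:simplex}
Let $\la_I$ be as in \eqref{eq:cube}. For any sequence $\bb$, let $z_I$ be the $\bb$-label of the $\bb$-Verma module with the same character as $M(\la_I)$. For any tuple $z$, the family $\{I\mid z\preceq_\bb z_I\}$ is empty or a simplex.
\end{prop}

\begin{proof}
The tuple $z_I$ is obtained from $z_\emptyset$ by exchanging the two entries attached to $\alpha_i$, for each $i\in I$. These two positions are consecutive among the zeros of $\bb$. Hence a cut just before position $j$ separates at most one of the $r$ pairs.

If the cut separates the $i$th pair and $i\in I$, then $\wt^j(z_I)=\wt^j(z_{\{i\}})$, which is smaller than $\wt^j(z_\emptyset)$ by a root $\beta_c$. Otherwise $\wt^j(z_I)=\wt^j(z_\emptyset)$. So $z\preceq_\bb z_I$ if and only if $z\preceq_\bb z_\emptyset$ and $z\preceq_\bb z_{\{i\}}$ for all $i\in I$.
\end{proof}

An intersection of simplices is a simplex. So Theorem~\ref{thm:A}, applied to any $\Delta$ which is not a simplex, gives the following.

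\begin{cor}
The Bruhat inequalities for all the Borel subalgebras together do not suffice for a simple module to occur in a Verma module over $\gl(m|n)$.
\end{cor}

Finally, let $\mathfrak g$ be $\osp(2m|2n)$ or $\osp(2m+1|2n)$. It has a parabolic subalgebra with Levi subalgebra $\mathfrak l=\gl(m|n)$. We use the Borel subalgebra spanned by the nilradical and the standard Borel subalgebra of $\mathfrak l$.

\begin{cor}\label{cor:osp}
Theorems~\ref{thm:A} and~\ref{thm:B} hold for each of the series $\osp(2m|2n)$ and $\osp(2m+1|2n)$.
\end{cor}

\begin{proof}
Let $H$ be the identity matrix of $\mathfrak l$. It acts on the nilradical with positive integer eigenvalues. Taking the $\la(H)$-eigenspace of $H$ is an exact functor from subquotients of $M^{\mathfrak g}(\la)$ to $\mathfrak l$-modules. It sends $M^{\mathfrak g}(\la)$ to $M^{\mathfrak l}(\la)$. It sends a composition factor $L^{\mathfrak g}(\nu)$ to $L^{\mathfrak l}(\nu)$ if $\nu(H)=\la(H)$, and to zero otherwise. Thus
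\[
[M^{\mathfrak g}(\la):L^{\mathfrak g}(\mu)]=[M^{\mathfrak l}(\la):L^{\mathfrak l}(\mu)]
\qquad\text{whenever }\la(H)=\mu(H).
\]
If $\la(H)\ne\mu(H)$, the right-hand side is zero. This does not happen in Theorem~\ref{thm:A}, where $\emptyset\in\Delta$ and all the $\la_I(H)$ are equal. In the reduction for Theorem~\ref{thm:B}, it can be detected directly, and we then output a fixed negative instance.
\end{proof}

\end{document}
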